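\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Log}{Log}

\title{Flexible and symplectic curves in maximal position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin proved that a real algebraic M-curve in cyclically maximal position in a toric surface has a unique topological type, and Brugall\'e extended this to pseudoholomorphic curves. We prove the same uniqueness for all smooth conjugation-invariant surfaces of the same degree and genus, with no condition on their tangent planes. For symplectic surfaces we prove more: each of them is equivariantly isotopic to an algebraic curve, and the Kenyon--Okounkov coordinates remain global coordinates in the pseudoholomorphic setting.
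\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Flexible M-curves in the plane}
The complex points of a nonsingular real plane curve of degree $d$ form a surface of genus $(d-1)(d-2)/2$ in $\C P^2$, invariant under the complex conjugation $\conj$. Many restrictions on the topology of real curves use little more than this. Viro \cite{V} introduced flexible curves in order to single out such restrictions.

\begin{definition}
A \emph{flexible curve} of degree $d$ is a smoothly embedded closed connected oriented surface $C\subset\C P^2$ of genus $g=(d-1)(d-2)/2$ and class $d[\C P^1]$, which $\conj$ maps to itself reversing the orientation. It is an \emph{M-curve} if $\R C=C\cap\R P^2$ has $g+1$ components. Let $l_1,\dots,l_n$ be real lines, no three of them concurrent. An M-curve $C$ is in \emph{maximal position} with respect to these lines if it meets each $l_j$ transversely in exactly $d$ points, and one component of $\R C$ contains disjoint arcs $a_1,\dots,a_n$ with $C\cap l_j\subset a_j$.
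\end{definition}

\begin{remark}
Viro also requires that the tangent planes of $C$ along $\R C$ can be deformed equivariantly to complex lines. We do not impose this condition.
\end{remark}

Mikhalkin \cite{M1} showed that an algebraic curve in maximal position with respect to three lines is arranged like the curve constructed by Harnack \cite{Ha}, and that four lines are impossible for $d\ge3$. His proof rests on amoebas and the logarithmic Gauss map. Brugall\'e \cite{B} gave a second proof of the uniqueness, valid for real pseudoholomorphic curves. It uses pencils of lines and positivity of intersections, and it is the most general version known to us. None of these tools exists for flexible curves. Nevertheless both results hold for them.

\begin{theorem}\label{t1}
Let $C$ be a flexible curve of degree $d$ in maximal position with respect to three lines. Then $(\R P^2;\R C,\R l_1\cup\R l_2\cup\R l_3)$ has the same topological type as for Harnack's algebraic curve of degree $d$.
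\end{theorem}

\begin{theorem}\label{t2}
A flexible curve of degree $d\ge3$ cannot be in maximal position with respect to more than three lines.
\end{theorem}

\subsection{Flexible M-curves in toric surfaces}
Let $\Delta\subset\R^2$ be a convex lattice polygon with sides $\Delta_1,\dots,\Delta_n$, numbered counterclockwise. Write $d_j$ for the integer length of $\Delta_j$, $h=\sum d_j$, and $g$ for the number of interior lattice points. Let $T\supset(\C^*)^2$ be the toric surface of $\Delta$ and $l_1,\dots,l_n$ its axes. The points $l_j\cap l_{j+1}$ are the \emph{corners} of $T$. Their complement $T^\circ$ is smooth.

\begin{definition}\label{d2}
A \emph{flexible curve in cyclically maximal position} in $T$ is a smoothly embedded closed connected oriented surface $C\subset T^\circ$ of genus $g$ such that
\begin{itemize}
\item[(a)] $\conj$ maps $C$ to itself reversing the orientation, and $\R C=C\cap\R T$ has $g+1$ components;
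\item[(b)] $C$ meets $l_j$ in exactly $d_j$ points, transversely and positively;
\item[(c)] one component $O$ of $\R C$ contains disjoint arcs $a_1,\dots,a_n$, in this cyclic order, with $C\cap l_j\subset a_j$.
\end{itemize}
We call the other $g$ components \emph{ovals}, and the $h$ points of $C$ on the axes \emph{boundary points}. The curve is \emph{normalized} if the part of $O$ leading from $a_n$ to $a_1$ lies in the positive quadrant. This can always be arranged by changing the signs of the coordinates.
\end{definition}

\begin{theorem}\label{t3}
For a flexible curve $C$ in cyclically maximal position, the topological type of $(\R T;\R C,\R l_1\cup\dots\cup\R l_n)$ is determined by $\Delta$.
\end{theorem}

For algebraic curves this is \cite[Theorem 3]{M1}, and for pseudoholomorphic curves it is proved in the appendix of \cite{B}. The type is described by Lemma \ref{index} and Corollary \ref{key}. In particular, the ovals are canonically labelled by the interior lattice points of $\Delta$.

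\subsection{Symplectic M-curves}
One would like the whole surface $C$, and not only its real part, to be unique. For algebraic curves this follows from the work of Kenyon and Okounkov \cite{KO} in the plane, and of Cr\'etois and Lang \cite{CL} and Olarte \cite{Ol} in general. For flexible curves it is false (see the appendix). We prove it for symplectic curves.

Let $\omega$ be the form on $T^\circ$ induced from the Fubini--Study form by the monomials of $\Delta$. An almost complex structure $J$ on $T^\circ$ is \emph{admissible} if it is tamed by $\omega$, makes $\conj$ antiholomorphic and the axes holomorphic, and is standard near the corners. Families of admissible structures are assumed to be standard on a common neighborhood of the corners. Let $\HH_J$ be the space of normalized curves in cyclically maximal position which are $J$-holomorphic.

Put $\Log(x,y)=(\log|x|,\log|y|)$. For an interior lattice point $q$, let $\alpha_q$ be the area enclosed by the image under $\Log$ of the oval labelled $q$. Let $w_j$ be the monomial whose exponent is the primitive counterclockwise vector of $\Delta_j$. It is a coordinate on $l_j$. Record the values of $\log|w_j|$ at the points of $C\cap l_j$, for $j=1,\dots,n$, in the order in which $O$ passes them. This gives $\beta\in\R^h$. By Corollary \ref{key}, $\beta$ is strictly increasing within each of its $n$ blocks. Let $B\subset\R^h/\R(1,\dots,1)$ be the open convex cone defined by these inequalities.

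\begin{theorem}\label{t4}
For every admissible $J$ the map
$$\Phi_J=(\alpha,[\beta]):\HH_J\to\R_{>0}^g\times B$$
is a diffeomorphism. Its inverse depends smoothly on $J$ in smooth families.
\end{theorem}

For the standard $J$ these are the coordinates of \cite{KO} and \cite{Ol}. Call a flexible curve \emph{symplectic} if $\omega|_C>0$.

\begin{theorem}\label{t5}
A symplectic curve in cyclically maximal position is isotopic, through such curves, to a real algebraic curve. Moreover, every smooth family of normalized symplectic curves in cyclically maximal position, parametrized by a closed manifold, can be deformed through such families to a constant one.
\end{theorem}

Some hypothesis on the position is needed here: Orevkov \cite{Or} found a real pseudoholomorphic plane curve whose complex orientations are not those of any algebraic curve of the same degree.

\begin{remark}
The labelling of the real components in Section 2 is the real index of Mikhalkin \cite{M2}. Closing up a half of the curve by real disks and intersecting the result with its conjugate is Rokhlin's method \cite{R}, also used in \cite{B}. Our addition is to do this in the universal cover of $(\C^*)^2$, where the translates of the half give a second identity. The two identities together determine all complex orientations. Theorem \ref{t4} is proved by the continuity method of Gromov \cite{G} and Sikorav \cite{S}, with a count of zeros modelled on \cite{KO}.
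\end{remark}

\begin{remark}
We keep the axes standard, and we do not treat nodal curves or tangencies to the axes, which are allowed in \cite{B,KO,Ol}. We also leave open the classification for $n\le2$ lines and for non-cyclic orders. The appendix shows that a non-cyclic order does not determine the topological type, even for algebraic curves.
\end{remark}

\section{The argument map}

In Sections 2 and 3, $C$ is a flexible curve in cyclically maximal position. Let $\mu:T\to\Delta$ be the moment map. It is the quotient by $S^1\times S^1$ and maps each closed quadrant of $\R T$ homeomorphically onto $\Delta$. On $(\C^*)^2$ it is $\Log$ followed by a diffeomorphism onto the interior of $\Delta$.

By condition (a), $\R C$ cuts $C$ into two conjugate halves, each a sphere with $g+1$ holes. Take the closed half whose boundary orientation on $O$ gives the order $a_1,\dots,a_n$.

Near a point of $C\cap l_j$ use monomial coordinates $(z,w_j)$ with $l_j=\{z=0\}$. There $C$ is the graph of a smooth nonvanishing function $w_j=\varphi(z)$ with $\varphi(\bar z)=\overline{\varphi(z)}$, and by (b) it is oriented by $z$. After a change of sign of $z$ if necessary, our half is $z=re^{i\theta}$ with $0\le\theta\le\pi$. Replace the point $z=0$ by the half-circle $\{r=0,\ 0\le\theta\le\pi\}$. Doing so at all boundary points, we obtain a compact surface $S$ to which $\mu$, $\arg x$ and $\arg y$ extend continuously. Its boundary consists of the $g$ ovals and an \emph{outer circle}, made of $h$ closed real arcs and $h$ half-circles. The ovals and the real arcs are the \emph{real pieces} of $S$.

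\begin{lemma}\label{index}
There are $v_0\in\Z^2$ and a continuous map $u:S\to\R^2$ with
$$u\equiv\tfrac1\pi(-\arg y,\arg x)+v_0\pmod{2\Z^2}$$
which takes the outer circle once counterclockwise around $\dd\Delta$. For $q\in\Delta\cap\Z^2$ the set $c_q=u^{-1}(q)$ is a single real piece. Every real piece arises in this way, and $u$ takes no other value in $\Z^2$.
\end{lemma}

\begin{proof}
The arguments are constant on the ovals, which generate $H_1(S)$. Hence a lift $u$ exists. Since $C\cap\R T=\R C$, the set $u^{-1}(\Z^2)$ is the union of the real pieces.

Along a half-circle over $l_j$ the angle $\theta$ decreases by $\pi$ and $w_j$ is constant. So $(\arg x,\arg y)/\pi$ moves by the primitive outer normal of $\Delta_j$, and $u$ moves by the primitive counterclockwise vector of $\Delta_j$. By (c), $u$ traces $\dd\Delta$ for a suitable $v_0$. The $h$ real arcs then go to the $h$ lattice points of $\dd\Delta$.

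The outer circle is homologous to a sum of ovals, on each of which $u$ is constant. Its image therefore has winding number zero around any point not in $u(S)$. Thus each of the $g$ interior lattice points is the value of $u$ on some oval. There are only $g$ ovals.
\end{proof}

\begin{lemma}\label{direction}
The unit vector $(u-q)/|u-q|$ extends continuously from $S-c_q$ to $c_q$.
\end{lemma}

\begin{proof}
At a real point of $C\cap(\C^*)^2$, $\conj$ acts on the tangent plane of $C$ as a reflection. This plane thus contains a nonzero purely imaginary vector, and the derivative of $u$ across $c_q$ is nonzero. This gives the extension away from the ends of $c_q$. Near an end, $\arg w_j-\arg\varphi(0)=O(r\sin\theta)$, while $\arg z$ differs from its value on $c_q$ by $\theta$ or by $\theta-\pi$. Hence the unit vector has a limit there as well.
\end{proof}

For $q\in\Delta\cap\Z^2$ define a closed disk $\Omega_q\subset\Delta$ as follows. If $q$ is interior, it is the disk bounded by $\mu(c_q)$. If $q\in\dd\Delta$, the arc $\mu(c_q)$ cuts $\Delta$ in two, and $\Omega_q$ is the part containing no vertex of $\Delta$ other than $q$.

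Glue a copy $D_q$ of $\Omega_q$ to $S$ along $c_q$, for every $q$. The result is a closed disk $D$, oriented by $S$. Extend $\mu$ to $D_q$ by the identification $D_q\to\Omega_q$, and extend $u$ by the constant $q$. Then $u^{-1}(q)=D_q$, and
\begin{equation}\label{side}
\mu^{-1}(\dd\Delta)=\dd D,\qquad \mu(t)\in\Delta_j\ \Longrightarrow\ u(t)\in\Delta_j .
\end{equation}
Let $\chi$ be the characteristic function of $\Delta$. The degree of $u:D\to\R^2$ at a point $v\notin\dd\Delta$ is $\chi(v)$. By \eqref{side}, $\mu$ and $u$ are homotopic as maps $\dd D\to\dd\Delta$, so the same holds for $\mu$.

Put $\eps_q=1$ if $\mu|_{D_q}$ preserves the orientation, and $\eps_q=-1$ otherwise. For a vertex $q=\Delta_j\cap\Delta_{j+1}$, the arc $D_q\cap\dd D$ is mapped to a path from $\Delta_j$ through $q$ to $\Delta_{j+1}$. Hence $\eps_q=1$ at the vertices.

Write $p\prec q$ if $p\ne q$, $p\equiv q\pmod 2$ and $\Omega_p\subset\Omega_q$. In that case $p$ is not a vertex.

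\begin{lemma}\label{pairs}
Let $t,t'\in D$ satisfy $\mu(t)=\mu(t')$ and $u(t)\pm u(t')\in2\Z^2$. Then one of the following holds:
\begin{itemize}
\item[(i)] $t=t'$, and if the sign is $+$ this point lies in some $D_q$;
\item[(ii)] one of the two points lies in $D_p$ and the other in $D_q$, where $p\prec q$.
\end{itemize}
Moreover, $\Omega_p$ is disjoint from $\mu(c_q)$ whenever $p\prec q$.
\end{lemma}

\begin{proof}
Suppose that $u(t)\notin\Z^2$. Then $t,t'$ are non-real points of $S$. For the sign $-$ they give the same point of $C$ (with the same $\theta$, if they lie on a half-circle), so $t=t'$. For the sign $+$ they give conjugate points or conjugate directions, which is impossible in one half of $C$.

Otherwise $t\in D_p$ and $t'\in D_q$ with $p\equiv q\pmod 2$. If $p=q$, then $t=t'$. If $p\ne q$, then $c_p$ and $c_q$ are disjoint and lie in the same closed quadrant, so $\mu(c_p)\cap\mu(c_q)=\emptyset$. The disks $\Omega_p,\Omega_q$ contain at most two vertices and so do not cover $\Delta$. Hence they are either disjoint or strictly nested.
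\end{proof}

\section{Translates and reflections of a half of the curve}

We intersect the disk $(\mu,u):D\to\Delta\times\R^2$ with its images under translations and point reflections of $\R^2$. To do so, consider the maps
$$F_\pm:D\times D\to\R^2\times\R^2,\qquad F_\pm(t,t')=\bigl(\mu(t)-\mu(t'),\ u(t)\pm u(t')\bigr),$$
and let $I_\pm(v)$ be the Brouwer degree of $F_\pm$ at $(0,v)$.

\begin{lemma}\label{global}
If $v\neq0$ is not parallel to a side of $\Delta$, then $I_-(v)$ is defined and equals $0$. If $v/2\notin\dd\Delta$, then $I_+(v)$ is defined and equals $\chi(v/2)$.
\end{lemma}

\begin{proof}
Let $(t,t')\in\dd(D\times D)$ and $\mu(t)=\mu(t')$. By \eqref{side}, $u(t)$ and $u(t')$ lie on a common side. So $F_\pm(t,t')\ne(0,v)$, and the degree is defined. This remains true for each of the maps $(1-s)u+s\mu$, $0\le s\le1$, in place of $u$. We may therefore compute with $u=\mu$. Then $F_-$ omits $(0,v)$, and $F_+$ is $\mu\times\mu$ followed by a linear map of determinant $4$ which sends $(v/2,v/2)$ to $(0,v)$.
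\end{proof}

We now compute the same degrees locally. Let $k\in\Z^2$, with $k\ne0$ for the sign $-$. By Lemma \ref{pairs}, $F_\pm^{-1}(0,2k)$ is the disjoint union of the compact sets
$$Z_{p,q}=\{(t,t')\in D_p\times D_q:\ \mu(t)=\mu(t')\},\qquad p\pm q=2k,$$
where $p\prec q$, or $q\prec p$, or (for the sign $+$ only) $p=q$. Choose small disjoint neighborhoods of these sets. Then choose $\delta\in\R^2$, not parallel to any side, so small that $F_\pm^{-1}(0,2k+\delta)$ lies in their union. Only finitely many $k$ matter, and Lemma \ref{global} applies to $v=2k+\delta$. The \emph{contribution} of $Z_{p,q}$ is the degree at $(0,2k+\delta)$ of the restriction of $F_\pm$ to its neighborhood.

\begin{lemma}\label{local}
If $p\prec q$, then $Z_{p,q}$ contributes $\eps_q\chi(p+\delta)$ to $I_\pm$, and $Z_{q,p}$ contributes $\eps_q\chi(p\pm\delta)$. The set $Z_{q,q}$ contributes $\eps_q\chi(q+\delta)$ to $I_+$.
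\end{lemma}

\begin{proof}
All factors below are two-dimensional, so exchanging them or changing their signs does not affect degrees.

Let $p\prec q$. Near $Z_{p,q}$ we have $t'\in D_q-c_q$, so $u(t')=q$. The pair $(t,\mu(t)-\mu(t'))$ is a system of coordinates of orientation $\eps_q$ there. The contribution is thus $\eps_q$ times the degree at $p+\delta$ of $u$ restricted to a neighborhood of $D_p$. For small $\delta$ this neighborhood contains all of $u^{-1}(p+\delta)$, so that degree is $\chi(p+\delta)$. Near $Z_{q,p}$ the argument is the same, and the equation is $u(t')=p\pm\delta$.

The set $Z_{q,q}$ is the diagonal of $D_q$. By Lemma \ref{direction}, two nonzero vectors $u(t)-q$ and $u(t')-q$ cannot be opposite when $t$ and $t'$ are close to each other and to $D_q$. Hence $Z_{q,q}$ has a compact neighborhood $W$ in which
\begin{equation}\label{near}
u(t)+u(t')=2q\ \Longrightarrow\ t,t'\in D_q .
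\end{equation}
Using a collar of $\mu(c_q)$, extend $\mu|_{D_q}$ to an embedding $\mu_1$ of a neighborhood $U$ of $D_q$ into $\Delta$, with $\mu_1^{-1}(\dd\Delta)=U\cap\dd D$. For small $U$ all the maps $(1-s)\mu+s\mu_1$ satisfy \eqref{side} on $U$. Take $W\subset U\times U$, and deform $\mu$ to $\mu_1$ in the definition of $F_+$. By \eqref{near}, the inverse image of $(0,2q)$ in $W$ stays equal to $Z_{q,q}$. Together with \eqref{side}, this shows that for small $\delta$ the degree at $(0,2q+\delta)$ does not change.

After the deformation the first equation says $t=t'$. We may therefore deform the second component linearly to $2u(t)$. In the coordinates $(t,\mu_1(t)-\mu_1(t'))$ we get $\eps_q\chi(q+\delta/2)=\eps_q\chi(q+\delta)$, as before.
\end{proof}

\begin{corollary}\label{key}
All $\eps_q$ are equal to $1$. The disks $\Omega_q$ with $q$ in a given class modulo $2$ are pairwise disjoint. The images of the boundary points cut $\dd\Delta$ into the $h$ arcs $\Omega_q\cap\dd\Delta$, which follow one another in the same cyclic order as the points $q\in\dd\Delta$. Every point of $\Delta-\mu(C)$ lies in exactly one $\Omega_q$.
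\end{corollary}

\begin{proof}
Put $\kappa(p)=\chi(p+\delta)+\chi(p-\delta)$. It equals $2$ at the interior lattice points and $1$ at the lattice points of $\dd\Delta$ other than the vertices. Sum $I_-(2k+\delta)$ over all $k\ne0$. By Lemmas \ref{global} and \ref{local},
\begin{equation}\label{minus}
\sum_{p\prec q}\eps_q\,\kappa(p)=0 .
\end{equation}
Sum $I_+(2k+\delta)+I_+(2k-\delta)$ over all $k$. In the same way,
\begin{equation}\label{plus}
\sum_q\eps_q\,\kappa(q)+2\sum_{p\prec q}\eps_q\,\kappa(p)=\sum_q\kappa(q).
\end{equation}
Hence $\sum_q(1-\eps_q)\kappa(q)=0$. All terms are nonnegative, so $\eps_q=1$ for every $q$ that is not a vertex. For the vertices this is already known. Now every term of \eqref{minus} is positive, so there are no pairs $p\prec q$. By Lemma \ref{pairs} this is the second assertion.

The map $\mu:\dd D\to\dd\Delta$ has degree one. It is constant on the half-circles and preserves the orientation of the arcs between them. This gives the third assertion. The last one holds because $\mu:D\to\Delta$ has degree one and preserves the orientation of each $D_q$.
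\end{proof}

\section{Pseudoholomorphic deformations}

\subsection{Admissible structures}
Let $J_0,J_1$ be complex structures on a vector space, both tamed by $\omega$. Recall the Cayley interpolation
$$J_s=J_0(1+sA)(1-sA)^{-1},\qquad A=(J_0+J_1)^{-1}(J_1-J_0),\qquad 0\le s\le1 .$$
For $v\ne0$ the function $\omega((1-sA)v,J_0(1+sA)v)$ is concave in $s$ and positive at $s=0,1$. Also $AJ_0=-J_0A$. So each $J_s$ is a well-defined tame complex structure. It preserves any subspace preserved by both $J_0$ and $J_1$, and anticommutes with any involution with which they both anticommute. Thus every admissible structure is joined to the standard one by a canonical path of admissible structures. With a $\conj$-invariant cut-off function in place of $s$, the same formula patches local structures together.

\begin{lemma}\label{existJ}
Let $C_\lambda$ be a smooth family of symplectic curves in cyclically maximal position, parametrized by a closed manifold. There is a smooth family of admissible structures $J_\lambda$ such that $C_\lambda$ is $J_\lambda$-holomorphic.
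\end{lemma}

\begin{proof}
Consider first a single curve $C$ and a point of $C\cap l_j$. Choose a symplectic basis $e_1,f_1,e_2,f_2$ of the tangent space such that $\conj$ fixes $e_1,e_2$ and negates $f_1,f_2$, and such that $e_2,f_2$ span the tangent plane of $l_j$. By (b), the tangent plane of $C$ has a positive basis $e_1+ae_2$, $f_1+bf_2$. As $C$ is symplectic, $ab>-1$. Rescaling $e_2$ and $f_2$ by reciprocal factors, we may therefore assume $|a-b|<2$. Define $Je_2=f_2$ and $J(e_1+ae_2)=f_1+bf_2$. For $v=\sum(x_ie_i+y_if_i)\ne0$ we get
$$\omega(v,Jv)=x_1^2+y_1^2+x_2^2+y_2^2+(b-a)(x_1x_2-y_1y_2)>0 .$$
Extend $J$ as a constant structure in the coordinates $(z,w_j-\varphi(z))$. It is tame in a neighborhood of the point.

Through any other point of $T^\circ$ there passes at most one of the surfaces $C,l_1,\dots,l_n$, and a local structure is obtained in the same way. Near the corners take the standard structure. Patching gives an admissible $J$.

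In a family, carry $J$ to nearby parameter values by equivariant isotopies that preserve the axes and are supported away from the corners. Tameness is an open condition. Then patch with cut-off functions of $\lambda$.
\end{proof}

\subsection{Local coordinates}
Fix a smooth path $J_s$, $0\le s\le1$, of admissible structures. Put
$$\HH=\{(s,C):C\in\HH_{J_s}\},\qquad \Psi(s,C)=(s,\Phi_{J_s}(C))\in[0,1]\times\R_{>0}^g\times B .$$
Let $\tilde T\to T$ be any birational toric morphism with $\tilde T$ smooth and projective. The structures $J_s$ lift to $\tilde T$. They are tamed there by the pull-back of $\omega$ plus a small multiple of a K\"ahler form. The \emph{boundary curves} of $\tilde T$ are the axes and the exceptional curves. They form a cycle and generate $H_2(\tilde T)$. We again call their intersection points corners. By (b), $C$ is homologous to an algebraic curve with Newton polygon $\Delta$. Hence $c_1(C)=h$ and, by Pick's formula, $C\cdot C=2g+h-2$.

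We use the following facts from \cite{HLS}. Let $N$ be a complex line bundle over a closed Riemann surface of genus $g$, with a real-linear Cauchy--Riemann operator. If $\deg N\ge2g-1$, the operator is surjective and its kernel has real dimension $2(\deg N+1-g)$. A nonzero element of the kernel has isolated zeros of positive index, hence at most $\deg N$ zeros.

\begin{lemma}\label{etale}
The space $\HH$ is a manifold and $\Psi$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
The linearized equation for deformations of $C$ is given by such an operator on the normal bundle $N$. It is surjective, of index $2(g+h-1)$, and it splits into its parts on $\conj$-invariant and anti-invariant sections. The two parts have equal indices. Indeed, the operator deforms equivariantly to its complex linear part, for which they are interchanged by multiplication by $i$. So the invariant kernel $V$ has dimension $g+h-1$.

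Cyclically maximal position is an open condition on invariant surfaces. By the implicit function theorem, $\HH$ is a manifold and $\HH\to[0,1]$ is a submersion whose fiber has tangent space $V$. It remains to show that $d\Phi$ is injective on $V$.

Let $\xi\in V$ and $d\Phi(\xi)=0$. Along $\R C$, $\xi$ is a normal vector field in $\R T$. Since the area of each oval is stationary, $\xi$ has at least two zeros on each oval. All coordinates of $\beta$ have the same derivative. If it is zero, $\xi$ vanishes at the $h$ boundary points. If not, the images of all boundary points move along $\dd\Delta$ in the same direction. For each $q\in\dd\Delta$, one end of $\mu(c_q)$ then moves into $\Omega_q$ and the other moves out of it. So $\xi$ vanishes in the interior of each of the $h$ real arcs. In both cases $\xi$ has at least $2g+h>\deg N$ zeros, and $\xi=0$.
\end{proof}

\subsection{Compactness}
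We show that $\Psi$ is proper. Take a sequence $(s_i,C_i)\in\HH$ such that $\Psi(s_i,C_i)$ converges in $[0,1]\times\R_{>0}^g\times B$, and let $J=\lim J_{s_i}$. We pass to subsequences freely. Write
$$\beta(C_i)=\beta^i+\tau_i(1,\dots,1),$$
where $\beta^i$ converges to a vector strictly increasing in each block, and $\tau_i\to\tau\in[-\infty,\infty]$.

By Gromov's compactness theorem \cite{G,Hu}, the $C_i$ converge in $\tilde T$, as sets and as currents, to a $J$-holomorphic cycle in the same homology class:
$$C_\infty=C'+\sum_E m_EE,\qquad m_E\ge0 .$$
Here $E$ runs over the boundary curves, and the effective cycle $C'$, possibly empty, contains none of them. Near the corners $C'$ is complex analytic, so finitely many blow-ups of corners separate it from all corners. We choose $\tilde T$ accordingly. This does not change the part of the limit in $(\C^*)^2$. For positivity of intersections and the adjunction formula we refer to \cite[Appendix E]{MS}.

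\begin{lemma}\label{oneaxis}
There is an axis $l_j$ with $m_{l_j}=0$.
\end{lemma}

\begin{proof}
Let $\nu_E$ be the primitive vector of the fan corresponding to $E$, and put
$$\rho_E(q)=\langle\nu_E,q\rangle-\min_{v\in\Delta}\langle\nu_E,v\rangle .$$
For each $q\in\Delta\cap\Z^2$, the divisor $\sum\rho_E(q)E$ of the monomial with exponent $q$ is homologous to $C_i$.

Choose a corner of $\tilde T$ with toric coordinates $z_1,z_2$, and let $E_1=\{z_1=0\}$, $E_2=\{z_2=0\}$. Some bidisk around it misses $C'$. Its logarithmic image is a quadrant. In that quadrant choose a compact rectangle $K$ whose area exceeds all the numbers $\alpha_q(C_i)$. Fix $i$ large. Then $\Log(C_i)$ misses $K$, so by Corollary \ref{key} the image of $K$ in $\Delta$ lies in a single disk $\Omega_q$ of $C_i$. By the choice of the area, $q\in\dd\Delta$.

We claim that $m_{E_1}=\rho_{E_1}(q)$. Take a generic point $(\log r_1,\log r_2)$ of $K$, and consider the solid torus $Q=\{|z_1|\le r_1,\ |z_2|=r_2\}$. Its boundary misses $C_i$ and $C_\infty$. Its meridian disk has intersection number $m_{E_1}$ with $C_\infty$, and hence with $C_i$. So along the closed oriented $1$-manifold $C_i\cap Q$ the function $\arg z_2$ varies by $\pm2\pi m_{E_1}$. Conjugation reverses both this orientation and $d\arg z_2$. Each half of $C_i$ therefore accounts for $\pm\pi m_{E_1}$.

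The path $\sigma=\mu(Q)$ leads from a point of $\Omega_q$ to the face of $\Delta$ on which $\nu_{E_1}$ is minimal. Its ends are not in $\mu(C_i)$. By Corollary \ref{key}, each end has exactly one inverse image in the disk $D$ built from $C_i$. The value of $u$ at the first is $q$. By \eqref{side}, its value at the second lies on that face. These two points form the boundary of the oriented $1$-manifold $\mu^{-1}(\sigma)\subset D$, along which $\langle\nu_{E_1},u\rangle$ thus varies by $\pm\rho_{E_1}(q)$. This function is constant on the disks $D_p$, and on $S$ its differential is $\pm\frac1\pi d\arg z_2$. The claim follows. Likewise $m_{E_2}=\rho_{E_2}(q)$.

The divisor $G=\sum(\rho_E(q)-m_E)E$ is homologous to $C'$, so it meets every boundary curve nonnegatively. Such a divisor is generated by global sections \cite[Theorem 6.3.12]{CLS}. Some monomial section is then nonzero at $E_1\cap E_2$. Since the coefficients of $E_1$ and $E_2$ in $G$ vanish, this monomial is $1$, which means that $G$ is effective. Hence $m_E\le\rho_E(q)$ for all $E$. For a side $\Delta_j$ containing $q$ we get $m_{l_j}=0$.
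\end{proof}

\begin{lemma}\label{noaxis}
All $m_E$ vanish. The cycle $C_\infty$ is reduced, lies in $T^\circ$, and meets each $l_j$ transversely in $d_j$ smooth points. Each of its irreducible components meets an axis.
\end{lemma}

\begin{proof}
If $m_E=0$, then by positivity every point of $C_\infty\cap E$ is a limit of points of $C_i\cap E$. Orient the cycle of boundary curves counterclockwise, and suppose that $\tau\ne-\infty$. Then for every $E$ the points of $C_i\cap E$ stay away from the initial corner of $E$; on an exceptional curve there are no such points at all. So if $m_E=0$, then $C_\infty$ misses this corner, and the preceding boundary curve also has multiplicity zero. Start from the axis given by Lemma \ref{oneaxis} and go around the cycle. We find that all $m_E$ vanish and that $C_\infty$ misses all corners. If $\tau=-\infty$, we go around in the opposite direction and reach the same conclusion.

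It follows that $\tau$ is finite, and that $C_\infty$ misses the exceptional curves. The points of $C_i\cap l_j$ thus converge to $d_j$ distinct points. Since $C_\infty\cdot l_j=d_j$, each has local intersection number one. Finally, a component of $C_\infty$ has a nonzero homology class, so it meets some boundary curve. It therefore has multiplicity one.
\end{proof}

\begin{lemma}\label{proper}
We have $C_\infty\in\HH_J$, and $C_i\to C_\infty$ smoothly. Thus $\Psi$ is proper.
\end{lemma}

\begin{proof}
At a smooth point of a reduced limit the convergence is smooth: each disk of a transverse local foliation by $J_{s_i}$-holomorphic disks meets $C_i$ exactly once, so no degeneration occurs there.

The singular points of $C_\infty$ lie in $(\C^*)^2$. Let $Y$ be a $\conj$-invariant union of small disjoint closed balls around them, round in logarithmic coordinates. We may assume that $C_\infty$ is transverse to $\dd Y$, that its branches in $Y$ are topological disks, and that $\arg x,\arg y$ vary by less than $\pi$ in each ball. Since the areas $\alpha_q(C_i)$ are bounded below, we may also assume that no oval of any $C_i$ lies in $Y$. For large $i$, the surface $C_i-Y$ is a small perturbation of $C_\infty-Y$. By Lemma \ref{noaxis}, each of its components contains a boundary point.

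Let $\gamma$ be a circle of $C_i\cap\dd Y$. We show that it bounds a disk in $C_i\cap Y$. If $\gamma$ has no real point, we may assume that it lies in $S$. As $S$ is planar, $\gamma$ cuts off a region $R\subset S$ disjoint from the outer circle. If $\gamma$ has a real point, then $\conj$ acts on it as a reflection, and $\gamma\cap S$ is an arc with real ends. Each coordinate of $u$ varies by less than $1$ along this arc. By Lemma \ref{index}, both ends lie on the same $c_q$. Together with a subarc of $c_q$, the arc cuts off a region $R\subset S$ disjoint from the half-circles.

In both cases $R\cup\conj R$ is bounded by $\gamma\cup\conj\gamma$ and contains no boundary point. So it contains no component of $C_i-Y$, and lies in $Y$. Then it contains no oval, and $R$ is a disk. This gives the required disk bounded by $\gamma$.

Thus $C_i$ is obtained from $C_i-Y$ by attaching disks, and is homeomorphic to the normalization of $C_\infty$. So $C_\infty$ is irreducible of geometric genus $g$. By the adjunction formula it is embedded. The convergence is then smooth everywhere, and by Lemma \ref{noaxis} the limit is a normalized curve in cyclically maximal position.
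\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorems \ref{t1} and \ref{t3}}
Let $C$ and $C^*$ be normalized flexible curves in cyclically maximal position, with disks $\Omega_q$ and $\Omega^*_q$. By Lemma \ref{index}, the quadrant containing $c_q$ is determined by $q$ modulo $2$, in the same way for both curves, and different classes give different quadrants.

By Corollary \ref{key}, some homeomorphism of $\dd\Delta$ fixes the vertices and takes $\Omega_q\cap\dd\Delta$ to $\Omega_q^*\cap\dd\Delta$ for all $q\in\dd\Delta\cap\Z^2$. Within one class modulo $2$ the disks are pairwise disjoint. By the Schoenflies theorem, the homeomorphism extends to $\Delta$ so as to take $\Omega_q$ to $\Omega_q^*$ for all $q$ of that class. Lift each of the four extensions by $\mu$ to the corresponding closed quadrant. They agree on the axes and define a homeomorphism of $\R T$ which preserves every axis and takes $\R C$ to $\R C^*$. This proves Theorem \ref{t3}.

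Theorem \ref{t1} is the case of the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Indeed, the $d$ intersection points with a line are positive because $C$ has degree $d$, and three arcs are cyclically ordered for one of the two orientations of $O$. Harnack's curve is in maximal position \cite{M1}, so it realizes the unique type. \qed

\subsection{Proof of Theorem \ref{t2}}
Suppose that $C$ is in maximal position with respect to four lines $l_j=\{L_j=0\}$, $j\in\Z/4$, numbered in the order of the arcs along the boundary of a half of $C$. As in Lemma \ref{index}, the functions $\theta_j=\frac1\pi\arg(L_{j+1}/L_j)$ are single-valued on this half. After adding integers, $\theta_j$ equals $d$ between $a_j$ and $a_{j+1}$, and $0$ on the other three gaps between the arcs.

Apply Lemma \ref{index} to $l_1,l_2,l_3$. It says that the values of $(\theta_1,\theta_2,\theta_3+\theta_4)$ on the ovals are exactly the triples of positive integers with sum $d$. As $d\ge3$, some oval has $\theta_3+\theta_4=1$. The same lemma applied to $l_3,l_4,l_1$ gives $\theta_3\ge1$ and $\theta_4\ge1$ on every oval. This is a contradiction. \qed

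\subsection{Proof of Theorems \ref{t4} and \ref{t5}}
Join the standard structure $J_0$ to $J_1=J$ by a path of admissible structures. By Lemmas \ref{etale} and \ref{proper}, $\Psi$ is a proper local diffeomorphism to a convex set, hence a trivial covering. Its number of sheets is the number of components of $\HH_{J_0}$.

The space $\HH_{J_0}$ consists of real algebraic curves with Newton polygon $\Delta$. By \cite[Theorem 1]{Ol}, the possibly singular Harnack curves with this polygon, modulo $(\R^*)^2$, form a space diffeomorphic to $\R^{n-3}\times\R_{\ge0}^{g+h-n}$. Its interior corresponds to the nonsingular curves transverse to the axes, that is, to $\HH_{J_0}/\R_{>0}^2$. Hence $\HH_{J_0}$ is nonempty and connected, and $\Psi$ has one sheet. So $\Phi_J$ is a diffeomorphism. Smooth dependence of the inverse on $J$ follows from the implicit function theorem, as in Lemma \ref{etale}. This proves Theorem \ref{t4}.

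Let $C_\lambda$ be a family as in Theorem \ref{t5}. Choose $J_\lambda$ by Lemma \ref{existJ}, and let $J_{\lambda,s}$ be the canonical path from the standard structure to $J_\lambda$. Fix $b\in\R_{>0}^g\times B$ and put
$$C_{\lambda,s}=\Phi_{J_{\lambda,s}}^{-1}\bigl((1-s)b+s\,\Phi_{J_\lambda}(C_\lambda)\bigr).$$
These curves are symplectic and in cyclically maximal position. We have $C_{\lambda,1}=C_\lambda$, and $C_{\lambda,0}$ is an algebraic curve independent of $\lambda$. The first assertion of Theorem \ref{t5} is the case of a single curve, since sign changes of the coordinates preserve $\omega$. \qed

\section*{Appendix. Two examples}

\subsection*{A1. Knotted flexible curves}
Theorem \ref{t5} fails without the symplectic hypothesis. Let $C=\{f=0\}$ be an algebraic curve in cyclically maximal position, and let $\Gamma=\pi_1((\C^*)^2-C)$. Tie a spun trefoil into $C$ inside a small ball disjoint from $\R T$ and from the axes, and make the conjugate change in the conjugate ball. The new surface satisfies Definition \ref{d2}. By van Kampen's theorem, the group $\Gamma'$ of its complement in $(\C^*)^2$ is obtained from $\Gamma$ by amalgamating two trefoil groups along meridians.

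Every homomorphism from $\Gamma$ to the symmetric group $S_3$ extends to $\Gamma'$, through the abelianizations of the trefoil groups. The winding number of $f$ modulo $2$ gives a homomorphism sending the meridians of $C$ to a transposition, and this one has more than one extension. So $\Gamma'$ has more homomorphisms to $S_3$ than the finitely generated group $\Gamma$. By Theorem \ref{t4}, $\Gamma$ is the same for all algebraic curves in cyclically maximal position. Hence no homeomorphism of $T$ preserving the axes takes the new surface to one of them.

\subsection*{A2. A non-cyclic order does not determine the type}
In Theorem \ref{t3} the cyclic order cannot be replaced by an arbitrary prescribed order of the arcs. Consider the rational curve
$$x=(t-1)^2(t-t_1)(t-t_2)(t-t_3),\qquad y=t^2-1,$$
where $t_1<t_2<t_3$ are small, nonzero and of the same sign. Its Newton polygon has vertices $(1,0)$, $(2,0)$, $(0,5)$, $(0,2)$ and two interior lattice points. Number the sides starting from the horizontal one. The curve meets $l_1$ at $t=-1$, $l_3$ at $t=t_1,t_2,t_3$, $l_4$ at $t=1$ and $l_2$ at $t=\infty$, always transversely.

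Its double points are given by $x(t)=x(-t)$, $t\ne0$, that is, by $t^4+e_2t^2+e_4=0$. Here $e_k$ are the elementary symmetric functions of $1,1,t_1,t_2,t_3$. Since $e_2$ is close to $1$ and $e_4$ is small and positive, there are four simple purely imaginary roots. They give two solitary nodes. The equation of the curve has the form $(x-P(y))^2=(y+1)Q(y)^2$, and the nodes lie at the roots of $Q$, where $y<-1$. Adding a small positive multiple of $x^2$ to the right-hand side turns both nodes into ovals.

For either sign of the $t_k$ we obtain an algebraic M-curve in maximal position, with the order $l_1,l_3,l_4,l_2$. The three points $y=t_k^2-1$ of $l_3$ are passed in increasing order for one sign and in decreasing order for the other. So no homeomorphism of $\R T$ preserving each axis takes one curve to the other.

\end{document}
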